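\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{{\mathbf0}}
\newcommand{\1}{{\mathbf1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Level-One Vertices and New Upper Bounds on the Number of
Nash Equilibria in Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-degenerate $n\times n$ game cannot have more Nash equilibria than a
simple $n$-polytope with $2n$ facets can have vertices.
This bound had been improved for $n=4$ and, with computer help, for $n=5$.
We improve it for every $n\ge6$, by a factor that tends to $2/3$.
For $6\times6$ games the bound drops from 111 to 89.
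We also prove that a non-degenerate $4\times n$ game has at most
$n(n+4)/2-1$ Nash equilibria, which is the exact maximum for every even
$n\ge4$.
The proofs use no computer and no classification of polytopes.
They charge equilibria to the vertices that violate exactly one inequality of
a best-response polytope.
To count these vertices, we prove the case of level one of a conjecture of
Eckhoff, Linhart, and Welzl in all dimensions.
\end{abstract}

\section{Introduction}

In a bimatrix game, two players each choose from finitely many strategies and
may randomize.
If the game is non-degenerate, as we always assume, then it has finitely many
Nash equilibria.
Their largest possible number, for a given size of the game, is a question
about a pair of simple polytopes, the \emph{best-response polytopes}.
Different equilibria use different vertices of these polytopes.
Hence the Upper Bound Theorem of \citet{McMullen} shows that an $m\times n$
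game has at most $g(m,n)-1$ Nash equilibria \citep{Keiding}, where
\begin{equation}
\label{g}
g(m,n)=\binom{n+\lfloor m/2\rfloor}{n}+\binom{n+\lfloor (m-1)/2\rfloor}{n}.
\end{equation}
To our knowledge this is still the best published bound for games of general
size; see \citet{ITS26}.
We give a bound that is smaller for all $n\times n$ games with $n\ge4$, and
that is asymptotic to $\frac23\,g(n,n)$ (Theorem~\ref{t:main}).
A refinement of the argument determines the maximal number of Nash equilibria
of $4\times n$ games for all even $n\ge4$ (Theorem~\ref{t:four}).

\citet{QS} conjectured that $2^n-1$ is the maximum for $n\times n$ games.
\citet{Keiding} and \citet{MP} confirmed this for $n=4$, and \citet{vS99}
refuted it for $n\ge6$ with games based on dual cyclic polytopes.
The starting point of the present paper is the theorem of \citet{ITS25} that
$5\times5$ games have at most 31 Nash equilibria.
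They bound the number of equilibria by the size of two disjoint stable sets in
the graph of a best-response polytope, and evaluate this \emph{stable-set
bound} by computer on lists of combinatorial types of polytopes.
Our result gives an explicit upper estimate for their bound that holds for all
simple polytopes in all dimensions, so that no lists are needed.
Table~\ref{table} shows the resulting numbers.

\begin{table}[t]
\[
\begin{array}{l|rrrrrrr}
n & 4&5&6&7&8&9&10\\ \hline
\text{Upper Bound Theorem} & 19&41&111&239&659&1429&4003\\
\text{best previous upper bound} & 15&31&111&239&659&1429&4003\\
\text{Theorem~\ref{t:main}} & 15&35&\mathbf{89}&\mathbf{201}&\mathbf{515}&
\mathbf{1159}&\mathbf{3049}\\
\text{best known construction} & 15&31&75&151&383&767&2003
\end{array}
\]
\caption{Numbers of Nash equilibria of non-degenerate $n\times n$ games.
The constructions for $n\ge6$ are due to \citet{vS99}.}
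\label{table}
\end{table}

The closest work on non-square games is \citet{ITS26}.
It settles $3\times n$ games and, by computer, $4\times5$ games.
For four or six rows and even~$n$, it finds the maximal number of equilibria
\emph{among games derived from dual cyclic polytopes}.
Theorem~\ref{t:four} removes this restriction for four rows.
The same paper constructs, for fixed~$m$, games whose number of equilibria
falls short of $g(m,n)$ by a fraction $O(1/n)$.
Corollary~\ref{c:asym} shows that this order cannot be improved when
$m\ge4$ is even.

Our method looks just outside the polytope.
Take an equilibrium vertex and one of its edges, and prolong the edge
backwards beyond the vertex until it meets the next hyperplane.
The resulting point violates exactly one inequality, and is called a vertex of
\emph{level one}.
The polytope vertices that lead to the same such point are pairwise adjacent.
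By a known obstruction \citep{Keiding,ITS25}, at most two of them are
equilibrium vertices.
So a game with many equilibria needs many vertices of level one.

It remains to show that there are not many such vertices.
\citet{Eckhoff}, \citet{Linhart}, and \citet{Welzl} conjectured that the number
of vertices of level at most~$\ell$ in an arrangement of halfspaces, or more
generally of hemispheres, is largest for the arrangement of a dual cyclic
polytope.
The case $\ell=0$ is the Upper Bound Theorem.
\citet{Linhart} proved the conjecture for halfspaces in dimension at most four,
\citet{Wagner} proved it for halfspaces up to a factor of two, and \citet{SW}
proved it for $m+4$ hemispheres in dimension~$m$.
The general case is open \citep{HNS}.
A loss of a factor of two would cancel our gain, so we prove the exact
statement for $\ell=1$ (Theorem~\ref{t:level}).
Like \citet{AK} and \citet{Wagner}, we use an inequality for families of set
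pairs, and as in \citet{CS} we count vertices after deleting inequalities.
The additional idea is to give an explicit certificate for every vertex by
which the polytope falls short of $g(m,n)$.
Each certificate stays valid after deleting any one of $n-1$ inequalities.

Our results do not close the gap for square games.
The upper bound still has the exponential growth rate
$\sqrt{27/4}\approx2.598$, against $1+\sqrt2\approx2.414$ for the games of
\citet{vS99}.
For $n=5$ our general bound does not recover the sharp value~31.

Section~\ref{s:prelim} collects the known results that we use.
Section~\ref{s:brp} relates equilibria to vertices of level one.
The certificates are constructed in Section~\ref{s:cert}, and
Section~\ref{s:level} derives the level-one bound from them.
Section~\ref{s:general} treats games of arbitrary size, and
Section~\ref{s:four} games with four rows.

\section{Preliminaries on games, polytopes, and set pairs}
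\label{s:prelim}

We write $[N]=\{1,\ldots,N\}$, and $\0$ and $\1$ for the vectors of all zeros
and all ones.
Let $(A,B)$ be a game with $m\times n$ payoff matrices, and let
\[
N=m+n\,.
\]
After adding a constant to all payoffs, $A$ and $B$ are positive.
The best-response polytopes are
\[
P=\{x\in\reals^m\mid x\ge\0,~B\T x\le\1\},\qquad
Q=\{y\in\reals^n\mid Ay\le\1,~y\ge\0\}.
\]
The $N$ inequalities of each polytope are numbered in the order written.
The \emph{labels} of a point are the numbers of the inequalities that it
fulfills with equality.
The game is \emph{non-degenerate} if points of $P$ have at most $m$ labels and
points of $Q$ at most $n$ labels.
In that case $P$ and $Q$ are simple.

An \emph{equilibrium} is a pair of vertices $x$ of $P$ and $y$ of $Q$ whose
label sets are complementary in~$[N]$.
We call $x$ an \emph{equilibrium vertex} and $y$ its \emph{partner}; each
determines the other.
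The equilibria other than $(\0,\0)$ are, after scaling, precisely the Nash
equilibria of the game.
Throughout, $E$ is the number of equilibria, so that there are $E-1$ Nash
equilibria.
The number $E$ is even \citep{LH}.
For these facts see \citet{vS21}.

We use some standard properties of a simple $m$-polytope \citep{Ziegler}.
Every vertex $v$ has $m$ edges, each obtained by giving up one label of~$v$.
Every subset of the labels of $v$ is the exact label set of some point of the
polytope.
The vertices in an open halfspace induce a connected subgraph of the graph of
the polytope.
With at most $m+n$ facets, the polytope has at most $g(m,n)$ vertices
\citep{McMullen}.

Let $\phi$ be a linear function with distinct values at the vertices.
The \emph{up-set} of a vertex $v$ consists of those labels of $v$ whose edges
lead to a larger value of~$\phi$.
Among all points that have the labels in this set, $v$ is the unique maximizer
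of~$\phi$.
Let $u(\phi,k)$ be the number of vertices whose up-set has at most $k$
elements.
Replacing $\phi$ by $-\phi$ replaces each up-set by its complement in the label
set of the vertex.
Therefore the number of vertices of the polytope is
\begin{equation}
\label{split}
u(\phi,\lfloor m/2\rfloor)+u(-\phi,\lfloor (m-1)/2\rfloor).
\end{equation}

Finally, we need the skew form of Bollob\'as's inequality, due to
\citet{Frankl} and \citet{Kalai}.

\begin{lemma}
\label{l:skew}
Let $(K_1,L_1),\ldots,(K_M,L_M)$ be pairs of finite sets with $|K_r|\le k$,
$|L_r|\le h$, and $K_r\cap L_r=\emptyset$ for all~$r$.
If $K_r\cap L_s\ne\emptyset$ whenever $r<s$, then $M\le\binom{h+k}{k}$.
\end{lemma}

\section{Best-response polytopes and vertices of level one}
\label{s:brp}

From now on $m\ge2$ and $n\ge3$.
A prolonged edge of $P$ may pass through infinity before it meets a
hyperplane, so we use homogeneous coordinates.
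Let
\begin{equation}
\label{X}
X=\{(x,\1\tau-B\T x)\mid x\in\reals^m,~\tau\in\reals\}\subseteq\reals^N.
\end{equation}
This is a subspace of dimension $m+1$.
We regard the coordinates $z_1,\ldots,z_N$ of $\reals^N$ as linear functions
on~$X$, and say that $z\in X$ has label $l$ if $z_l=0$.
Because $B$ is positive, $C=\{z\in X\mid z\ge\0\}$ is the cone over~$P$, with
the same labels.

We call an $(m+1)$-dimensional subspace $X$ of $\reals^N$ \emph{generic} if any
$m+1$ of the functions $z_1,\ldots,z_N$ are linearly independent on~$X$.
In a non-degenerate game, a sufficiently small change of $B$ leaves the label
sets of the vertices of $P$ unchanged, and hence also~$E$.
So we may assume that $X$ in (\ref{X}) is generic.

\begin{definition}
\label{d:level}
Let $X$ be generic.
A \emph{ray} is the set of positive multiples of a non-zero $z\in X$ with $m$
labels.
Its \emph{level} is the number of negative coordinates of~$z$.
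Let $V$ be the number of rays of level zero and $W$ the number of rays of level
one.
Let $W_j$ be the number of rays of level one with $z_j<0$.
\end{definition}

Rays are the vertices of the arrangement of the $N$ hemispheres $z_l\ge0$ on
the unit sphere of~$X$.
Those of level zero are the vertices of~$P$.
For $j\in[N]$, we delete the $j$th inequality and define
\[
C_j=\{z\in X\mid z_l\ge0\text{ for all }l\ne j\},\qquad
P_j=\Bigl\{z\in C_j\Bigm|\sum_{l\ne j}z_l=1\Bigr\}.
\]
Because $X$ is generic and $N-1\ge m+1$, the set $P_j$ is a simple
$m$-polytope, and $C_j$ is the cone over it.
(If $X$ does not come from a game, then $C$ and $C_j$ may be $\{\0\}$, and the
polytopes empty.
This does not affect Sections~\ref{s:cert} and~\ref{s:level}.)
No vertex of $P_j$ has label~$j$.
The vertices with $z_j>0$ correspond to the vertices of $P$ without label~$j$.
Those with $z_j<0$ correspond to the $W_j$ rays of level one, and we call them
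the \emph{outer} vertices of~$P_j$.
If $V_j$ is the number of vertices of $P_j$, then
\begin{equation}
\label{sumV}
\sum_{j\in[N]}V_j=nV+W,
\end{equation}
because every vertex of $P$ lacks exactly $n$ labels.

An edge of $P_j$ is \emph{crossing} if exactly one of its endpoints is outer.
A crossing edge contains one point with $z_j=0$, which represents a vertex of
$P$ with label~$j$.
Conversely, such a vertex has $m-1$ other labels, so it is represented by an
interior point of an edge of $P_j$, and this edge is crossing.
Thus the vertices of $P$ with label $j$ are in bijection with the crossing
edges of~$P_j$.

\begin{lemma}
\label{l:two}
At most two crossing edges at any outer vertex of $P_j$ correspond to
equilibrium vertices.
Hence, the number $E_j$ of equilibrium vertices of $P$ with label $j$ fulfills
$E_j\le2W_j$, and $mE\le 2W$.
\end{lemma}

\begin{proof}
Let the outer vertex have the label set~$S$.
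A vertex of $P$ that corresponds to one of its crossing edges has all its
labels in $S\cup\{j\}$.
If it is an equilibrium vertex, then its partner has all $n-1$ labels outside
$S\cup\{j\}$.
The points of $Q$ with these labels form an edge of~$Q$, which has only two
vertices.
This proves the first claim and $E_j\le 2W_j$.
Now sum over~$j$, using that each equilibrium vertex has $m$ labels.
\end{proof}

The argument with the edge of $Q$ is the one by which \citet{ITS25} show that a
simplex face has at most two equilibrium vertices.
What matters here is that these simplices are indexed by the rays of level one.

\section{Certificates for infeasible label sets}
\label{s:cert}

In this section and the next, $X$ is any generic subspace.
We first choose an affine chart that meets every face of $P_j$ defined by few
labels.

\begin{lemma}
\label{l:chart}
There is a linear function $z_0$ on $X$ with the following properties.
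\begin{itemize}
\item[\textup{(a)}]
Any $m+1$ of the functions $z_0,z_1,\ldots,z_N$ are linearly independent.
\item[\textup{(b)}]
$z_0$ is positive on $C\setminus\{\0\}$.
\item[\textup{(c)}]
Let $j\in[N]$, and let $R$ be a set of at most $m/2$ labels of a vertex
of~$P_j$.
Then some point of $C_j$ with $z_0=1$ has all labels in~$R$.
\end{itemize}
\end{lemma}

\begin{proof}
The orthogonal complement $X^\perp$ has dimension $n-1\ge2$, so
$X^\perp\setminus\{\0\}$ is connected.
Since $X$ is generic, each of its elements has at least $m+2$ non-zero entries.
Hence it is covered by two open sets: the vectors with more than $m/2$ positive
entries, and those with more than $m/2$ negative entries.
These sets are negatives of each other, so both are non-empty, and therefore
they intersect.
Take $\alpha$ in the intersection, with positive entries at $I^+$ and negative
entries at~$I^-$.
On $X$, define
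\begin{equation}
\label{z0}
z_0=\sum_{l\in I^+}\alpha_lz_l=\sum_{l\in I^-}|\alpha_l|\,z_l\,.
\end{equation}
If $z\in C$, then $z_0\ge0$, and equality forces at least $m+2$ coordinates of
$z$ to vanish, that is, $z=\0$.
This shows~(b).

For (c), take a point of $P_j$ with $z_l=0$ for $l\in R$ and $z_l>0$ for
$l\notin R\cup\{j\}$.
One of the sets $I^+$ and $I^-$ does not contain~$j$, and it is too large to be
a subset of~$R$.
The corresponding sum in (\ref{z0}) is positive, and we scale the point so that
$z_0=1$.

Both (b) and (c) follow from the positivity of $z_0$ at finitely many points.
They therefore survive a small perturbation of $z_0$ that achieves~(a).
\end{proof}

We identify $P$ with $\{z\in C\mid z_0=1\}$, and fix a linear function $\phi$
with distinct values at its vertices.
For an $m$-element set $S\subseteq[N]$, let $z^S$ be the unique point of $X$
with $z_0=1$ and labels~$S$.
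We call $S$ \emph{feasible} if $z^S\ge\0$, which means that $z^S$ is a vertex
of~$P$, and \emph{infeasible} otherwise.
Let $\phi_0=\phi$, and $\phi_i=z_i$ for $i\in[N]$.

\begin{definition}
\label{d:sigma}
Let $i(S)=0$ if $S$ is feasible, and otherwise let $i(S)$ be the largest $i$
with $z^S_i<0$.
With $i=i(S)$, write the linear function $\phi_i$ as
\begin{equation}
\label{row}
\phi_i=\phi_i(z^S)\,z_0+\sum_{l\in S}c_l\,z_l\,,
\end{equation}
and let
\[
\sigma(S)=\{l\in S\mid l<i\text{ or }c_l>0\}.
\]
Write $S\prec S'$ if $i(S)<i(S')$, or if $i(S)=i(S')=i$ and
$\phi_i(z^S)>\phi_i(z^{S'})$.
\end{definition}

The relation $\prec$ is a strict partial order.
All coefficients $c_l$ in (\ref{row}) are non-zero, by Lemma~\ref{l:chart}(a)
if $i\ge1$ and by the choice of $\phi$ if $i=0$.
So every $l\in S\setminus\sigma(S)$ fulfills $l>i$ and $c_l<0$.
If $S$ is feasible, then $\sigma(S)$ is the up-set of the vertex~$z^S$.

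Suppose that $z\in X$ has $z_0=1$, and that $z_l=0$ for $l\in\sigma(S)$ and
$z_l\ge0$ for $l\in S\setminus\sigma(S)$.
Then (\ref{row}) gives
\begin{equation}
\label{key}
\phi_{i(S)}(z)\le\phi_{i(S)}(z^S),\quad\text{with equality only for }z=z^S.
\end{equation}
For infeasible $S$, the right-hand side is negative.
Then (\ref{key}) certifies that no point of $P$ has all labels in $\sigma(S)$,
and it does so using only the inequalities in $S\cup\{i(S)\}$.

The next lemma says that a shelling of the boundary of the polytope dual to $P$
extends to all $m$-element subsets of~$[N]$; such extensions are studied by
\citet{CDGO}.
Selecting a violated inequality by its index is borrowed from pivoting rules
such as that of \citet{Bland}.

\begin{lemma}
\label{l:shell}
For the $m$-element subsets $S,S'$ of $[N]$, the following hold.
\begin{itemize}
\item[\textup{(a)}]
If $\sigma(S)\subseteq S'$ and $S\ne S'$, then $S\prec S'$.
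\item[\textup{(b)}]
For every $R\subseteq[N]$ with $|R|\le m$ there is exactly one $S$ with
$\sigma(S)\subseteq R\subseteq S$.
\item[\textup{(c)}]
For $0\le k\le m$, exactly $\binom{n+k}{k}$ sets $S$ have $|\sigma(S)|\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $i=i(S)$.
We can assume $i(S')\le i$.
Then $z^{S'}_l\ge0$ for all $l>i$, so (\ref{key}) applies to $z^{S'}$ and gives
$\phi_i(z^{S'})<\phi_i(z^S)$.
If $i\ge1$, this implies $z^{S'}_i<0$.
Hence $i(S')=i$, which is also true if $i=0$.
So $S\prec S'$.

In (b), two different such sets would precede each other by~(a), which is
impossible.
For existence, consider the polyhedra
\[
\Pi_i=\{z\in X\mid z_0=1,~z_l=0\text{ for }l\in R,~z_l\ge0\text{ for }l>i\}
\qquad(0\le i\le N).
\]
By Lemma~\ref{l:chart}(a), $\Pi_N$ is not empty.
Let $i$ be minimal with $\Pi_i\ne\emptyset$.
If $i=0$, then $\Pi_0$ is a face of~$P$.
The vertex of this face that maximizes $\phi$ has its up-set in~$R$, so its
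label set is the desired~$S$.

Let $i\ge1$.
Since $\Pi_{i-1}$ is empty, $z_i<0$ holds on all of $\Pi_i$.
In particular, $i\notin R$, and $z_i$ attains its maximum on $\Pi_i$ at some
point~$z^*$.
Let $S$ consist of $R$ and the labels $l>i$ of~$z^*$.
Then $|S|\le m$.
If $|S|<m$, then by Lemma~\ref{l:chart}(a) we could increase $z_i$ slightly
while keeping $z_0$ and the coordinates in $S$ fixed, and would stay
in~$\Pi_i$.
Hence $|S|=m$, $z^*=z^S$, and $i(S)=i$.
For $l\in S\setminus R$ we have $l>i$.
Increasing $z_l$ slightly, with $z_0$ and the other coordinates in $S$ fixed,
again stays in~$\Pi_i$, so that $c_l<0$ by maximality.
This shows $\sigma(S)\subseteq R\subseteq S$.

For (c), count the sets $R$ in (b) by size.
This gives the identity of power series
\[
\sum_S t^{|\sigma(S)|}(1+t)^{m-|\sigma(S)|}\equiv(1+t)^N \pmod{t^{m+1}}.
\]
Substituting $t=s/(1-s)$ and multiplying by $(1-s)^m$ yields
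$\sum_S s^{|\sigma(S)|}\equiv(1-s)^{-n}$ modulo $s^{m+1}$.
The coefficients of $s^0,\ldots,s^k$ in $(1-s)^{-n}$ add up to
$\binom{n+k}{k}$.
\end{proof}

\section{The level-one bound}
\label{s:level}

Define
\begin{equation}
\label{lambda}
\lambda(m,n)=(m+n)\,g(m,n-1)-(n-1)\,g(m,n).
\end{equation}

\begin{theorem}[Level-one bound]
\label{t:level}
Let $m\ge2$ and $n\ge3$.
Every generic $(m+1)$-dimensional subspace of $\reals^{m+n}$ fulfills
$V+W\le\lambda(m,n)$.
\end{theorem}

\begin{proof}
Fix an integer $k$ with $0\le k\le m/2$.
For each $j\in[N]$, choose a linear function $\psi_j$ with distinct values at
the vertices of~$P_j$.
Let $u(\phi,k)$ and $u_j(\psi_j,k)$ be the numbers of vertices of $P$ and
$P_j$, respectively, whose up-set has at most $k$ elements.
Let $\mathcal S_j$ be the family of infeasible sets $S$ with
$|\sigma(S)|\le k$ and $j\notin S\cup\{i(S)\}$.
By Lemma~\ref{l:shell}(c), there are $\binom{n+k}k-u(\phi,k)$ infeasible sets
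with $|\sigma(S)|\le k$.
Each of them lies in $\mathcal S_j$ for exactly $n-1$ labels~$j$, so
\begin{equation}
\label{sumS}
\sum_{j\in[N]}|\mathcal S_j|=(n-1)\left(\binom{n+k}k-u(\phi,k)\right).
\end{equation}

We claim that for every $j$,
\begin{equation}
\label{claim}
|\mathcal S_j|+u_j(\psi_j,k)\le\binom{n-1+k}{k}.
\end{equation}
To see this, form a list of pairs $(K,S)$ with
$K\subseteq S\subseteq[N]\setminus\{j\}$, $|K|\le k$, and $|S|=m$.
It starts with the pairs $(\sigma(S),S)$ for $S\in\mathcal S_j$, arranged so
that $S'$ comes before $S$ whenever $S\prec S'$.
It continues with the pairs (up-set, label set) of the vertices of $P_j$
counted by $u_j(\psi_j,k)$, in increasing order of~$\psi_j$.

We show that $K\not\subseteq S'$ whenever $(K,S)$ is listed before $(K',S')$.
If both pairs are in the first part, this is Lemma~\ref{l:shell}(a).
If both are in the second part, it holds because a vertex maximizes $\psi_j$
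among the points that have the labels of its up-set.
In the remaining case, $K=\sigma(S)$ with $S\in\mathcal S_j$, and $S'$ is the
label set of a vertex of~$P_j$.
Suppose that $K\subseteq S'$.
By Lemma~\ref{l:chart}(c), some $z\in C_j$ with $z_0=1$ has all labels in
$\sigma(S)$.
Since $j\notin S$, we have $z_l\ge0$ for $l\in S$, so (\ref{key}) gives
$z_{i(S)}<0$.
This contradicts $z\in C_j$, because $i(S)\ne j$.

Now replace each pair $(K,S)$ by $(K,[N]\setminus(S\cup\{j\}))$.
The second sets have $n-1$ elements, and Lemma~\ref{l:skew}
proves~(\ref{claim}).

Summing (\ref{claim}) over $j$ and using (\ref{sumS}), we get
\[
\sum_{j\in[N]}u_j(\psi_j,k)-(n-1)\,u(\phi,k)\le
N\binom{n-1+k}{k}-(n-1)\binom{n+k}{k}.
\]
We use this inequality twice: for $k=\lfloor m/2\rfloor$ with $\phi$
and~$\psi_j$, and for $k=\lfloor(m-1)/2\rfloor$ with $-\phi$ and~$-\psi_j$.
By (\ref{split}) and (\ref{g}), the sum of the two inequalities is
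\[
\sum_{j\in[N]}V_j-(n-1)V\le\lambda(m,n),
\]
and by (\ref{sumV}) the left-hand side equals $V+W$.
\end{proof}

The bound is sharp.
Let $X$ consist of the vectors of values of the polynomials of degree at most
$m$ at $N$ distinct real numbers.
Then $P$ and all $P_j$ are dual cyclic polytopes, so $V=g(m,n)$ and
$V_j=g(m,n-1)$, and (\ref{sumV}) gives $V+W=\lambda(m,n)$.
Theorem~\ref{t:level} is therefore the case $\ell=1$ of the conjecture of
Eckhoff, Linhart, and Welzl for vertices of arrangements of hemispheres in
general position.
For $n=4$ it is the result of \citet{SW}.

\section{Games of arbitrary size}
\label{s:general}

We now combine the two bounds on the number of rays of level one.

\begin{theorem}
\label{t:main}
Let $m\ge2$ and $n\ge3$.
A non-degenerate $m\times n$ game has at most
\[
2\left\lfloor\frac{\lambda(m,n)}{m+2}\right\rfloor-1
\]
Nash equilibria, with $\lambda(m,n)$ as in \textup{(\ref{lambda})}.
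In particular, a non-degenerate $6\times6$ game has at most $89$ Nash
equilibria.
\end{theorem}

\begin{proof}
We have $E\le V$, and $mE\le2W$ by Lemma~\ref{l:two}.
By Theorem~\ref{t:level},
\[
(m+2)E\le2(V+W)\le2\lambda(m,n).
\]
The claim follows because $E$ is even.
For $m=n=6$, we have $\lambda(6,6)=12\cdot77-5\cdot112=364$, which gives
$E\le90$.
\end{proof}

The vertices of $P$ that correspond to the crossing edges at one outer vertex
pairwise share $m-1$ labels, so they form a clique.
A union of two stable sets meets this clique in at most two vertices.
The same proof therefore shows that the stable-set bound of \citet{ITS25} never
exceeds $2\lambda(m,n)/(m+2)$.

\begin{corollary}
\label{c:asym}
Let $E$ be the number of equilibria of a non-degenerate $m\times n$ game, where
$m\ge2$ and $n\ge3$.
Then
\begin{align}
\label{even}
\frac{E}{g(m,n)}&\le1-\frac{a(a-1)}{(a+1)(n+a-1)}&&\text{if }m=2a,\\
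\label{odd}
\frac{E}{g(m,n)}&\le\frac{2\,\bigl((a+2)n+a\bigr)}{(2a+3)(n+a)}
&&\text{if }m=2a+1.
\end{align}
For $m=n$, the right-hand side is less than one for all $n\ge4$, and tends to
$2/3$ as $n\to\infty$.
For fixed even $m\ge4$, it is $1-\Theta(1/n)$.
\end{corollary}

\begin{proof}
If $m=2a$, then $g(m,n)=\frac Na\binom{n+a-1}{a-1}$, and hence
\[
\frac{\lambda(m,n)}{g(m,n)}=\frac{(N-1)n}{n+a-1}-(n-1)
=a+1-\frac{a(a-1)}{n+a-1}\,.
\]
If $m=2a+1$, then $g(m,n)=2\binom{n+a}{a}$, and hence
\[
\frac{\lambda(m,n)}{g(m,n)}=\frac{Nn}{n+a}-(n-1)=\frac{(a+2)n+a}{n+a}\,.
\]
Multiplying by $2/(m+2)$ gives (\ref{even}) and~(\ref{odd}).
For $m=n$, their right-hand sides are
\[
1-\frac{a(a-1)}{(a+1)(3a-1)}\qquad\text{and}\qquad
\frac{4a^2+12a+4}{6a^2+11a+3}\,,
\]
respectively.
Both are less than one for $a\ge2$ and tend to $2/3$.
\end{proof}

\section{Games with four rows}
\label{s:four}

For $m=4$ we have $g(4,n)=N(N-3)/2$, and (\ref{even}) says that $E$ is smaller
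than this by at least $N/3$.
We raise this loss to $N/2$, which is best possible when $N$ is even.

\begin{theorem}
\label{t:four}
Let $n\ge3$.
A non-degenerate $4\times n$ game has at most $n(n+4)/2-1$ Nash equilibria.
For every even $n\ge4$, some non-degenerate $4\times n$ game has exactly this
number.
\end{theorem}

The upper bound states that
\begin{equation}
\label{goal}
E\le N(N-4)/2\,.
\end{equation}
For $N=7$ and $N=8$, Theorem~\ref{t:main} gives $E\le10$ and $E\le16$, as
required.
So let $N\ge9$.
If $P$ has fewer than $N$ facets, then $E\le g(4,n-1)=(N-1)(N-4)/2$.
We can therefore assume that every label defines a facet of~$P$.
Then every label other than $j$ also defines a facet of~$P_j$.

A pair of labels is \emph{missing} if no point of $P$ has both of them.
A label $j$ \emph{restores} a missing pair $\{p,q\}$ if $j\notin\{p,q\}$ and
some point of $P_j$ has both labels $p$ and~$q$.
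Let $\mu$ be the number of missing pairs, $\mu_j$ the number of those that
contain~$j$, and $\kappa_j$ the number of those that are restored by~$j$.
Let $\beta=V-E$ be the number of vertices of $P$ that are not equilibrium
vertices, and let $\beta_j$ of them have label~$j$.
Thus $\sum_j\mu_j=2\mu$ and $\sum_j\beta_j=4\beta$.

\begin{lemma}
\label{l:count}
With these definitions, the following hold.
\begin{itemize}
\item[\textup{(a)}]
$V=N(N-3)/2-\mu$.
\item[\textup{(b)}]
$W_j=N-4-\mu_j+\kappa_j$.
\item[\textup{(c)}]
$E_j+\beta_j=2W_j+2-2\kappa_j$.
\item[\textup{(d)}]
$\sum_j\kappa_j\le3\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
A simple 4-polytope has twice as many edges as vertices, and one
two-dimensional face for each intersecting pair of facets.
By Euler's formula, if it has $F$ facets and $D$ disjoint pairs of facets, then
it has $F(F-3)/2-D$ vertices.
This gives (a), and also
\[
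V_j=(N-1)(N-4)/2-(\mu-\mu_j-\kappa_j).
\]
The facet of $P$ with label $j$ is a simple 3-polytope with $N-1-\mu_j$ facets.
Its number of vertices is therefore
\[
E_j+\beta_j=2N-6-2\mu_j\,.
\]
Substituting these values into $V_j=V-(E_j+\beta_j)+W_j$ gives (b), and then
(c) follows.
Summing (b) over $j$ and adding (a), we obtain
\[
V+W=N(3N-11)/2-3\mu+\sum_j\kappa_j\,.
\]
Since $\lambda(4,n)=N(3N-11)/2$, Theorem~\ref{t:level} implies~(d).
\end{proof}

By Lemmas~\ref{l:two} and~\ref{l:count}(c), we have $\beta_j\ge2-2\kappa_j$.
Call $j$ \emph{exceptional} if $\kappa_j=1$ and $\beta_j=0$.
Distinguishing the cases $\kappa_j=0$, $\kappa_j=1$, and $\kappa_j\ge2$, we get
\begin{equation}
\label{need}
\beta_j+\kappa_j\ge
\begin{cases}
1&\text{if $j$ is exceptional,}\\
2&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{l:except}
If two different exceptional labels restore the same missing pair, then
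$\mu\ge N-5$.
\end{lemma}

\begin{proof}
Let $j$ be exceptional and restore $\{p,q\}$.
By Lemma~\ref{l:count}(c), $P_j$ has $2W_j$ crossing edges, and all of them
correspond to equilibrium vertices.
By Lemma~\ref{l:two}, each outer vertex lies on exactly two crossing edges, so
it has exactly two outer neighbors.
The outer vertices induce a connected subgraph, which is therefore a cycle.

The points of $P_j$ with labels $p$ and $q$ form a polygon~$G_j$.
Since $\{p,q\}$ is missing, $z_j<0$ holds on~$G_j$.
So the boundary of $G_j$ is a cycle of outer vertices, and must contain all of
them.
By Lemma~\ref{l:count}(b), $G_j$ has $W_j=N-3-\mu_j$ vertices.

Let $h$ be a second exceptional label that restores $\{p,q\}$, with
polygon~$G_h$.
The set
\[
\{z\in X\mid z_p=z_q=0,~z_l\ge0\text{ for }l\notin\{p,q,j,h\}\}
\]
is the cone over a polygon $G$ with at most $N-4$ vertices, because $X$ is
generic and $N-4\ge3$.
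Up to scaling of its points, $G_j$ is the part of $G$ where $z_h\ge0$, and
$G_h$ is the part where $z_j\ge0$.
These two parts are disjoint because $\{p,q\}$ is missing.
Each of them has at most two vertices that are not vertices of~$G$.
Hence $W_j+W_h\le N$, that is,
\[
\mu_j+\mu_h\ge N-6\,.
\]

Both parts are non-empty, so the line $z_h=0$ cuts~$G$, and some vertex of
$G_j$ has label~$h$.
A crossing edge at this vertex leaves~$G_j$.
It therefore gives up $p$ or~$q$ and keeps the label~$h$.
The corresponding vertex of $P$ has labels $j$ and~$h$, so the pair $\{j,h\}$
is not missing.
Consequently, the missing pairs that contain $j$, those that contain $h$, and
the pair $\{p,q\}$ are all different, and $\mu\ge\mu_j+\mu_h+1\ge N-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
By Lemma~\ref{l:count}(a),
\[
E=N(N-3)/2-\mu-\beta\,.
\]
Suppose first that $\mu\ge N-5$.
For $N\ge10$, this implies $\mu\ge N/2$ and thus~(\ref{goal}).
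For $N=9$ it implies $E\le23$, so that $E\le22$ by parity, which is again
(\ref{goal}).

Otherwise, Lemma~\ref{l:except} shows that there are at most $\mu$ exceptional
labels.
Summing (\ref{need}) over $j$ and using Lemma~\ref{l:count}(d), we obtain
$2N-\mu\le4\beta+3\mu$.
Hence $\mu+\beta\ge N/2$, which proves~(\ref{goal}).

For even $n$, the bound is attained by the construction of \citet{vS99},
applied to non-square games by \citet{ITS26}.
We include the count for completeness.
Let $P$ and $Q$ be dual cyclic polytopes of dimensions $4$ and $n$, with their
$N$ facets at cyclic positions $1,\ldots,N$.
In even dimension, Gale's evenness condition says that the vertices are given
by the disjoint unions of pairs of cyclically consecutive positions.
Label the facets of $P$ by $1,2,\ldots,N$ and those of $Q$ by
$2,1,4,3,\ldots,N,N-1$.
A vertex of $P$ has a partner if and only if the positions in $Q$ of its four
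labels alternate in parity around the cycle.

The labels $2r-1,2r$ occupy in $Q$ the ends of the arc from position $2r-1$ to
position~$2r$.
The labels $2r,2r+1$ occupy the ends of the arc from $2r-1$ to $2r+2$.
Each arc starts at an odd position and ends at an even position.
Two disjoint pairs of consecutive labels give disjoint arcs, and hence
alternating parities, unless they are $\{2r,2r+1\}$ and $\{2r+2,2r+3\}$ for
some~$r$.
So all but at most $N/2$ of the $N(N-3)/2$ vertices of $P$ have a partner.
By \citet[Prop.~2.1]{vS99}, these labeled polytopes are, up to affine maps and
a permutation of the labels, the best-response polytopes of a non-degenerate
$4\times n$ game.
This game has at least $N(N-4)/2$ equilibria, and by (\ref{goal}) exactly that
many.
\end{proof}

For odd $n$, Theorem~\ref{t:four} is not always sharp: it allows 21 Nash
equilibria in a $4\times5$ game, whereas the maximum is 17 \citep{ITS26}.
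The maximum for odd $n\ge7$ remains open.

\small
\begin{thebibliography}{99}

\bibitem[Alon and Kalai(1985)]{AK}
Alon, N., and G. Kalai (1985).
A simple proof of the upper bound theorem.
\emph{European Journal of Combinatorics} 6, 211--214.

\bibitem[Bland(1977)]{Bland}
Bland, R. G. (1977).
New finite pivoting rules for the simplex method.
\emph{Mathematics of Operations Research} 2, 103--107.

\bibitem[Clarkson and Shor(1989)]{CS}
Clarkson, K. L., and P. W. Shor (1989).
Applications of random sampling in computational geometry, II.
\emph{Discrete \& Computational Geometry} 4, 387--421.

\bibitem[Coleman et~al.(2020)]{CDGO}
Coleman, M., A. Dochtermann, N. Geist, and S. Oh (2020).
Completing and extending shellings of vertex decomposable complexes.
arXiv:2011.12225.

\bibitem[Eckhoff(1993)]{Eckhoff}
Eckhoff, J. (1993).
Helly, Radon, and Carath\'eodory type theorems.
In: \emph{Handbook of Convex Geometry}, North-Holland, 389--448.

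\bibitem[Frankl(1982)]{Frankl}
Frankl, P. (1982).
An extremal problem for two families of sets.
\emph{European Journal of Combinatorics} 3, 125--127.

\bibitem[Hubard, Ndiaye, and Sol\'e-Pi(2026)]{HNS}
Hubard, A., C. S. Ndiaye, and O. Sol\'e-Pi (2026).
Crossing numbers of simplicial complexes.
arXiv:2610.21017.

\bibitem[Ickstadt, Theobald, and von Stengel(2025)]{ITS25}
Ickstadt, C., T. Theobald, and B. von Stengel (2025).
A stable-set bound and maximal numbers of Nash equilibria in bimatrix games.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0809.
arXiv:2411.12385.

\bibitem[Ickstadt, Theobald, and von Stengel(2026)]{ITS26}
Ickstadt, C., T. Theobald, and B. von Stengel (2026).
Equilibrium numbers in non-square bimatrix games.
arXiv:2609.24878.

\bibitem[Kalai(1984)]{Kalai}
Kalai, G. (1984).
Intersection patterns of convex sets.
\emph{Israel Journal of Mathematics} 48, 161--174.

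\bibitem[Keiding(1997)]{Keiding}
Keiding, H. (1997).
On the maximal number of Nash equilibria in an $n\times n$ bimatrix game.
\emph{Games and Economic Behavior} 21, 148--160.

\bibitem[Lemke and Howson(1964)]{LH}
Lemke, C. E., and J. T. Howson, Jr. (1964).
Equilibrium points of bimatrix games.
\emph{Journal of the Society for Industrial and Applied Mathematics} 12,
413--423.

\bibitem[Linhart(1994)]{Linhart}
Linhart, J. (1994).
The Upper Bound Conjecture for arrangements of halfspaces.
\emph{Beitr\"age zur Algebra und Geometrie} 35, 29--35.

\bibitem[McLennan and Park(1999)]{MP}
McLennan, A., and I.-U. Park (1999).
Generic $4\times4$ two person games have at most 15 Nash equilibria.
\emph{Games and Economic Behavior} 26, 111--130.

\bibitem[McMullen(1970)]{McMullen}
McMullen, P. (1970).
The maximum numbers of faces of a convex polytope.
\emph{Mathematika} 17, 179--184.

\bibitem[Quint and Shubik(1997)]{QS}
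Quint, T., and M. Shubik (1997).
A theorem on the number of Nash equilibria in a bimatrix game.
\emph{International Journal of Game Theory} 26, 353--359.

\bibitem[Streltsova and Wagner(2025)]{SW}
Streltsova, E., and U. Wagner (2025).
Sublevels in arrangements and the spherical arc crossing number of complete
graphs.
arXiv:2504.07770.

\bibitem[von Stengel(1999)]{vS99}
von Stengel, B. (1999).
New maximal numbers of equilibria in bimatrix games.
\emph{Discrete \& Computational Geometry} 21, 557--568.

\bibitem[von Stengel(2021)]{vS21}
von Stengel, B. (2021).
Finding Nash equilibria of two-player games.
arXiv:2102.04580.

\bibitem[Wagner(2006)]{Wagner}
Wagner, U. (2006).
On a geometric generalization of the Upper Bound Theorem.
In: \emph{Proc.\ 47th IEEE Symposium on Foundations of Computer Science},
635--645.

\bibitem[Welzl(2001)]{Welzl}
Welzl, E. (2001).
Entering and leaving $j$-facets.
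\emph{Discrete \& Computational Geometry} 25, 351--364.

\bibitem[Ziegler(1995)]{Ziegler}
Ziegler, G. M. (1995).
\emph{Lectures on Polytopes}.
Springer, New York.

\end{thebibliography}

\end{document}
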